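\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation}{Standing Notations}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

\title[Linear systems of quadrics and of alternating forms]
{Rationality of fields of invariants\\ for linear systems of quadrics\\
and of alternating forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $K^+_{r,n}$ (resp. $K^-_{r,n}$) be the function field of the moduli
space of $r$-dimensional spaces of quadratic (resp. alternating) forms on
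$\bC^n$. These spaces parametrize complete intersections of $r$ quadrics
and two-step nilpotent Lie algebras respectively. Their rationality has
been studied for pencils and nets by Katsylo, Bogomolov and others.
We show that if $r\geq 5$ is odd and $n$ is odd and large, then
$K^\pm_{r,n}$ is purely transcendental over the center of the generic
division algebra of degree $\gcd(r,n)$. Hence it is rational whenever
$\gcd(r,n)$ divides $105$. In particular, the moduli spaces of complete
intersections of five or seven quadrics are rational in every
sufficiently large odd dimension.
\end{abstract}

\maketitle

\section{Introduction}

Let $V$ and $U$ be complex vector spaces of dimensions $r$ and $n$, and
let $\e=\pm1$. Let $R(U)$ be the space of bilinear maps
$M:U\times U\to V$ with $M(u',u)=\e M(u,u')$. The group
$GL(V)\times GL(U)$ acts on it by
$((g,h)M)(u,u')=gM(h^{-1}u,h^{-1}u')$, and we put
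\[
K^\e_{r,n}=\bC(R(U))^{GL(V)\times GL(U)}.
\]
The field $K^+_{r,n}$ is the function field of the moduli space of
complete intersections of $r$ quadrics in $\bP^{n-1}$. The field
$K^-_{r,n}$ is the function field of the moduli space of two-step
nilpotent Lie algebras with $n$ generators and derived algebra of
dimension $r$.

\begin{definition}
Let $K$ and $F$ be finitely generated extensions of $\bC$.\\
(1) We call $K$ {\it rational over} $F$ if $K$ is $\bC$-isomorphic to a
purely transcendental extension of $F$, and {\it rational} if it is
rational over $\bC$;\\
(2) We call $K$ and $F$ {\it stably isomorphic} if some field is rational
over both, and we call $K$ {\it stably rational} if it is stably
isomorphic to $\bC$;\\
(3) The field $Z_d=\bC(M_d(\bC)\oplus M_d(\bC))^{PGL_d}$, where $PGL_d$
acts by simultaneous conjugation, is the {\it center of the generic
division algebra} of degree $d$.
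\end{definition}

The following is a case of the rationality problem for linear actions of
connected groups (see B\"ohning's survey \cite{Boh09}).

\begin{question}\label{qu}
Is $K^\e_{r,n}$ rational?
\end{question}

For odd $n$, the stable version of the question reduces by standard
arguments to the fields $Z_d$ with $d$ odd (Lemma \ref{lemstable}).
For these we have:

\begin{theorem}[Formanek \cite{For79}, Bessenrodt and Le Bruyn
\cite{BL91}, Katsylo \cite{Kat90}, Schofield \cite{Sch92}]\label{thZ}
If $d$ divides $105$, then $Z_d$ is stably rational.
\end{theorem}

The difficulty is to remove the added variables. The module $R(U)$ is
irreducible, so it has no smaller quotient to which the no-name lemma
could be applied.

\medskip
{\it The case where $r=2$.}

A general pencil of quadrics is determined by its discriminant, which is
a binary form of degree $n$. Thus $K^+_{2,n}$ is rational by the next
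theorem.

\begin{theorem}[Katsylo, Bogomolov, see \cite{BK85}, \cite{Boh09}]
The quotient $\bP(S^n\bC^2)/SL_2$ is rational for every $n$.
\end{theorem}

{\it The case where $r=3$.}

\begin{theorem}[Katsylo \cite{Kat92}]
The field $K^+_{3,5}$, which is the function field of the moduli space of
curves of genus $5$, is rational.
\end{theorem}

For odd $n$, apolarity identifies $K^-_{3,n}$ with the function field of
the moduli space of plane curves of degree $n-3$ (see \cite{RS00}).
Work of Shepherd-Barron, Katsylo, B\"ohning and Graf von Bothmer led to
the following result.

\begin{theorem}[B\"ohning, Graf von Bothmer and Kr\"oker \cite{BBK09}]
The moduli space of plane curves of given degree is rational, with the
possible exception of $15$ degrees, the largest being $48$.
\end{theorem}

{\it The case where $r\geq4$.}

Here we know of no earlier rationality result which holds for a fixed $r$
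and infinitely many $n$. Small cases are already difficult. For example,
$K^-_{7,6}$ is the function field of the moduli space of curves of genus
$8$ (Mukai \cite{Muk93}), for which only stable rationality is known
(see \cite{Mg26}).

The main theorem of this paper treats every odd $r\geq 5$.

\begin{theorem}\label{thm}
Let $r\geq5$ be odd and $\e=\pm1$. There exists $n_0=n_0(r)$ such that
the following hold for every odd $n\geq n_0$, where $d=\gcd(r,n)$.\\
{\rm (i)} $K^\e_{r,n}$ is rational over $Z_d$;\\
{\rm (ii)} $K^\e_{r,n}$ is rational if and only if $Z_d$ is stably
rational. In particular, $K^\e_{r,n}$ is rational if $d$ divides $105$.
\end{theorem}

\begin{corollary}
Let $r\geq5$ and $n\geq n_0(r)$ be odd. Assume that $\gcd(r,n)=1$ or that
$r\in\{5,7,15,21,35,105\}$. Then the moduli space of complete
intersections of $r$ quadrics in $\bP^{n-1}$ is rational. So is the
moduli space of two-step nilpotent Lie algebras with $n$ generators and
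derived algebra of dimension $r$.
\end{corollary}

Theorem \ref{thm} does not answer Question \ref{qu} when $r$ or $n$ is
even, and we do not give a value for $n_0(r)$.

We attach to a general $M\in R(U)$ a canonical subspace $E\subset U$
whose dimension does not depend on $n$. It comes from the kernel of an
alternating form of odd size. By passing repeatedly to orthogonal
complements, we show that $K^\e_{r,n}$ is rational over one of finitely
many fields. For large $n$ this supplies the required variables.

Taking the kernel of an alternating form of odd size is the $2$-form
trick of Shepherd-Barron \cite{She88} (see \cite[Section 2.2.1]{Boh09},
and compare \cite{BK85}, \cite{Kat92}). Birational reduction to objects
of smaller size is the method of King and Schofield \cite{KS99} and
Schofield \cite{Sch01}. In our situation every choice has to be invariant
under $SL(V)$. The main point is therefore the existence of an invariant
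matrix of linear forms which has odd size, has the prescribed symmetry
and is stable (Proposition \ref{propA}). Its construction uses Koszul
flattenings \cite{LO15}, the Razmyslov--Zubrilin trace identity for
Capelli polynomials, and Higman's linearization trick.

\begin{notation}
From now on, $r=2s+1\geq5$ and $\e$ are fixed. We put
\[
G=SL(V),\quad G_U=G\times GL(U),\quad
C_U=\{(t^2,t): t^{2r}=1\}\subset G_U .
\]
The group $C_U$ acts trivially on $R(U)$, and
$K^\e_{r,n}=\bC(R(U))^{G_U}$. If a group $H$ acts on a variety, $H_b$
denotes the stabilizer of a point $b$. An affine bundle is a torsor under
a vector bundle, and group actions on affine bundles are affine on the
fibers. We use freely that rational invariants which separate general
orbits generate the field of invariants (\cite[Section 2]{PV94}).
\end{notation}

\section{Proof of Theorem \ref{thm}}

Theorem \ref{thm} will be deduced from the following finiteness theorem.

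\begin{theorem}\label{thfin}
There is a finite set of fields, finitely generated over $\bC$, such that
for every sufficiently large odd $n$ the field $K^\e_{r,n}$ is rational
over one of them.
\end{theorem}

We begin with three lemmas. The first is a form of the no-name lemma
\cite{BK85}.

\begin{lemma}\label{lemnn}
Let a linear algebraic group $H$ act on an irreducible variety $B$.\\
{\rm (i)} Let $\mathcal V$ be an equivariant vector bundle on $B$. For
general $b\in B$, every $H_b$-fixed vector of $\mathcal V_b$ is the value
at $b$ of an invariant rational section;\\
{\rm (ii)} Let $X\to B$ be an equivariant affine bundle. If $H_b$ acts on
$X_b$ by translations for general $b$, then $\bC(X)^H$ is rational over
$\bC(B)^H$;\\
{\rm (iii)} Any two generically free $H$-modules have stably isomorphic
fields of invariants.
\end{lemma}

\begin{proof}
(i) Replace $B$ by a dense invariant open subset. By Rosenlicht's theorem
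and generic smoothness, we may assume that there is a smooth geometric
quotient $B\to Q$, that $H\times B\to B\times_QB$ is smooth and
surjective, and that the spaces $\mathcal V_b^{H_b}$ form a subbundle
$\mathcal V_0$. If $hb=b'$, the isomorphism
$h:(\mathcal V_0)_b\to(\mathcal V_0)_{b'}$ depends only on $(b,b')$.
These isomorphisms form a descent datum, so $\mathcal V_0$ is the
pull-back of a vector bundle on $Q$.

(ii) The image of $H_b$ in the group of translations is a linear
subspace. Apply (i) to the bundle of affine functions on the fibers. We
get invariants $1,x_1,\ldots,x_l$ which restrict to a basis of the
$H_b$-invariant affine functions on a general fiber. The $x_i$ are
algebraically independent over $\bC(B)$, and together with $\bC(B)^H$
they separate general orbits.

(iii) Apply (ii) to the two projections of the direct sum.
\end{proof}

\begin{lemma}\label{lemfree}
If $n\geq 3r^2$, then a general point of $R(U)$ has stabilizer
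$\{(t^2,t):t\in\bC^\times\}$ in $GL(V)\times GL(U)$, and hence stabilizer
$C_U$ in $G_U$.
\end{lemma}

\begin{proof}
Let $S=S^2U^*$ or $\Lambda^2U^*$ according to $\e$. It suffices to show
that a general $r$-dimensional subspace of $S$ has trivial stabilizer in
$PGL(U)$. A non-trivial stabilizer contains the image of a non-scalar
$h\in GL(U)$ which is unipotent or of finite order. Such elements form
countably many conjugacy classes.

Let $\delta\geq 2n-2$ be the dimension of the class of $h$, and let
$\kappa$ be the least codimension of an eigenspace of $h$ in $S$. An
eigenspace of $h$ in $U^*\otimes U^*$ has dimension at most $n^2-\delta$.
For semisimple $h$ this is the Cauchy--Schwarz inequality, and for
unipotent $h$ it holds because $U\simeq U^*$. The dimension of its
symmetric part exceeds that of its alternating part by an integer between
$0$ and $n$. (This integer is a sum of multiplicities of eigenvalues in
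the first case, and the number of Jordan blocks of odd size in the
second.) Hence $2\kappa\geq\delta-n\geq\delta/2-1$.

An $h$-stable subspace is obtained by choosing eigenlines in successive
quotients of $S$, and the eigenspaces of these quotients have dimension
at most $\dim S-\kappa$. So the $h$-stable subspaces have codimension at
least
\[
r\kappa-r^2\geq \tfrac54\delta-\tfrac52-r^2>\delta
\]
in the Grassmannian. Thus the constructible set of subspaces with
non-trivial stabilizer lies in a countable union of proper subvarieties,
and it is not dense.
\end{proof}

\begin{lemma}\label{lemstable}
If $n\geq3r^2$ is odd and $d=\gcd(r,n)$, then $K^\e_{r,n}$ and $Z_d$ are
stably isomorphic.
\end{lemma}

\begin{proof}
For a central simple algebra $\mathcal A$, the variety $SB_j(\mathcal A)$
of right ideals of reduced dimension $j$ is rational over the base field
when the index of $\mathcal A$ divides $j$ (\cite{Bla91}).

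Let $D=\bC^d$ and
$\widetilde G=(GL(V)\times GL(U)\times GL(D))/\{(t^2,t,t)\}$. The modules
\begin{align*}
Y&=R(U)\oplus\Hom(D,U),\\
Y'&=\End(D)^{\oplus2}\oplus\Hom(U,D^{\oplus n})
\oplus\Hom(V,(D\otimes D)^{\oplus r})
\end{align*}
are generically free for $\widetilde G$, the first by Lemma
\ref{lemfree}. So their fields of invariants are stably isomorphic.

Let $\mathcal A_V$ and $\mathcal A_U$ be the central simple algebras over
$K^\e_{r,n}$ obtained by twisting $\End(V)$ and $\End(U)$ by the generic
torsor of $R(U)$. Since $(t^2,t)$ acts trivially on
$V\otimes U^*\otimes U^*$, we have $[\mathcal A_V]=2[\mathcal A_U]$ in
the Brauer group. As $n$ is odd, $[\mathcal A_U]$ is a multiple of
$[\mathcal A_V]$. Hence its index divides $d$. Dividing first by $GL(D)$,
we see that $\bC(Y)^{\widetilde G}$ is the function field of
$SB_d(\mathcal A_U)$. So it is rational over $K^\e_{r,n}$.

Dividing $Y'$ first by $GL(V)\times GL(U)$, we see that
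$\bC(Y')^{\widetilde G}$ is the function field over $Z_d$ of
$SB_n(M_n(\mathcal D))\times SB_r(M_r(\mathcal D^{\otimes2}))$, where
$\mathcal D$ is the generic division algebra of degree $d$. Since $d$
divides $n$ and $r$, this field is rational over $Z_d$.
\end{proof}

\begin{definition}
A {\it pencil} on a finite-dimensional vector space $A$ is a family of
bilinear forms $\beta_v$ on $A$, linear in $v\in V$, with
$\beta_v(y,x)=-\e\beta_v(x,y)$. For a subspace $A'\subset A$ put
\[
A'^\perp=\{y\in A:\beta_v(x,y)=0\ \text{for all } v\in V,\ x\in A'\}.
\]
The pencil is {\it semistable} if $\dim A'+\dim A'^\perp\leq\dim A$ for
all $A'$. It is {\it stable} if moreover the inequality is strict for
$0\neq A'\neq A$. For $M\in R(U)$ we define an alternating form
$\Omega_M$ on $A\otimes U$ by
\[
\Omega_M(x\otimes u,\,y\otimes u')=\beta_{M(u,u')}(x,y).
\]
\end{definition}

The next proposition is proved in Section \ref{seA}.

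\begin{proposition}\label{propA}
There exist a $G$-module $A$ of odd dimension, on which the center of $G$
acts by scalars, and a $G$-invariant stable pencil $\beta$ on $A$.
\end{proposition}

{\it Proof of Theorem \ref{thfin}.}

Fix $A$ and $\beta$ as in Proposition \ref{propA}. Put $a=\dim A$ and
$E=A^*$. Since $\beta\neq0$ and $V^*$ has no invariant vector other than
$0$, we have $a>1$. For a $G$-submodule $P\subset\Hom(E,V)$ define
\[
X_P(U)=\left\{([\xi],M)\in\bP\Hom(E,U)\times R(U):
\begin{array}{l}\xi\text{ is injective, and}\\
M(\xi(\cdot),u)\in P\text{ for all }u\in U\end{array}\right\}.
\]
For a space $T$ of dimension $m$ put
\[
F_m=\bC(\bP\Hom(E,T)\times R(T))^{G_T}.
\]
If $P=\Hom(E,V)$ and $n\geq a$, then $\bC(X_P(U))^{G_U}=F_n$. We separate
the proof into three steps.

\medskip
Step 1: {\it Let $P\subset V\otimes A=\Hom(E,V)$ be the kernel of
$\beta:V\otimes A\to A^*$. Then $\dim P=(r-1)a$, and for odd $n\geq a^2$
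the projection $X_P(U)\to R(U)$ is birational.}

Semistability gives $A^\perp=0$, so $\beta$ is onto and $\dim P=(r-1)a$.
Identify $\Hom(E,U)$ with $A\otimes U$. Then $X_P(U)$ consists of the
pairs such that $\xi$ has rank $a$ and lies in the kernel of $\Omega_M$.
This kernel is non-zero for every $M$, because $an$ is odd.

Let $\xi=\sum_{j=1}^\rho x_j\otimes u_j$ have rank $\rho\geq1$. Let $A'$
be the span of the $x_j$, and complete the $u_j$ to a basis of $U$ by
vectors $w_1,\ldots,w_{n-\rho}$. If $\xi\in\ker\Omega_M$, then
\[
\sum_j\beta_{M(u_j,w_k)}(x_j,\cdot)=0\qquad(1\leq k\leq n-\rho).
\]
The vectors $M(u_j,w_k)\in V$ can be chosen freely, so these are
$(a-\dim A'^\perp)(n-\rho)$ independent linear conditions on $M$. If
$\rho<a$, stability shows that this number is at least
$(\rho+1)(n-\rho)$. The points $[\xi]$ of rank $\rho$ form a variety of
dimension $\rho(a+n-\rho)-1$, which is smaller because $n\geq a^2$. Hence
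for general $M$ every non-zero vector of $\ker\Omega_M$ has rank $a$. In
particular, $X_P(U)\to R(U)$ is dominant and its general fiber is a
projective space.

Now let $\rho=a$. Suppose that $\Omega_M(\xi,\eta)=0$ for all $M$, and
write
\[
\eta=\sum_j\phi(x_j)\otimes u_j+\sum_ky_k\otimes w_k,
\qquad\phi\in\End(A).
\]
Varying $M(u_j,w_k)$ gives $y_k\in A^\perp=0$. Varying $M(u_i,u_j)$ gives
$\beta_v(x,\phi y)=\beta_v(\phi x,y)$ for all $v,x,y$. For an eigenvalue
$c$ of $\phi$, the kernel and the image of $\phi-c$ are therefore
orthogonal. Their dimensions add up to $a$, so $\phi=c$ by stability.
Thus $\eta\in\bC\xi$, and the linear map $M\mapsto\Omega_M(\xi,\cdot)$
has rank $an-1$. It follows that $X_P(U)$ is irreducible of dimension
$\dim R(U)$. So the general fiber is one point.

\medskip
Step 2: {\it Put $n_1=3r^2+(r+1)a$. Let $P\subset\Hom(E,V)$ be any
$G$-submodule of dimension $p\geq(r-1)a$, and let $n\geq n_1$ be of
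either parity. Then $\bC(X_P(U))^{G_U}$ is rational over $F_m$ for some
$m$ with $3r^2\leq m<n$.}

The group $GL(U)$ is transitive on the injections $E\to U$. Fix one and
regard $E$ as a subspace of $U$. Then $\bC(X_P(U))^{G_U}=\bC(L)^H$, where
\begin{align*}
L&=\{M\in R(U): M(\cdot,u)|_E\in P\text{ for all }u\in U\},\\
H&=\{(g,h)\in G_U: h|_E=c\,g_E\text{ for some }c\in\bC^\times\}
\end{align*}
and $g_E$ is the action of $g$ on $E$. Note that $C_U\subset H$. Let
$L_0\subset R(E)$ be the space defined like $L$, with $E$ in place of
$U$. It is non-zero, since
\[
\dim L_0\geq \tfrac12ra(a-1)-a(ra-p)\geq\tfrac52a(a-1)-a^2>0 .
\]

For $M\in L$ define $\mu:U\to P$ by $\mu(u)=M(\cdot,u)|_E$. The maps
which occur are exactly those whose restriction to $E$ comes from some
$M_0\in L_0$. Let $L^\circ\subset L$ be the dense open subset on which
$\mu$ is surjective and $\mu|_E$ has maximal rank. On it we put
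\[
E^\perp=\ker\mu,\qquad Z=E\cap E^\perp,\qquad T=E^\perp/Z .
\]
Let $z=\dim Z$ and $m=\dim T=n-p-z$. Then $3r^2\leq m<n$. The form $M$
induces a form $M'\in R(T)$.

For a given $\mu$, lift $T$ to $E^\perp$ and choose a decomposition
\[
U=E\oplus T\oplus W,\qquad w:=\dim W=p-a+z .
\]
The forms $M$ with this $\mu$ are obtained by choosing freely the three
blocks $M|_{T\times T}$, $M|_{T\times W}$ and $M|_{W\times W}$. Let $B_1$
be the variety of the pairs $(\mu,M|_{E^\perp\times E^\perp})$ and $B_2$
that of the pairs $(\mu,M|_{E^\perp\times U})$. We obtain $H$-equivariant
affine bundles
\[
L^\circ\longrightarrow B_2\longrightarrow B_1 .
\]

We compute the stabilizer of a general point $b\in B_1$. Let
$(g,h)\in H_b$. It fixes the general form $M'\in R(T)$. By Lemma
\ref{lemfree}, after multiplying by an element of $C_U$ we may assume
that $g=1$ and that $h$ induces the identity on $T$. Then $h|_E=c$, and
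$c=\pm1$ because $M_0\neq0$. Also $\mu h=c\mu$. Hence $H_b$ is generated
by $C_U$, the involution $\sigma$ which is $1$ on $T$ and $-1$ on
$E\oplus W$, and the group $N$ of the maps
\[
e+t+x\longmapsto e+(t+\alpha t)+(x+\gamma x)
\qquad(e\in E,\ t\in T,\ x\in W),
\]
where $\alpha\in\Hom(T,Z)$ and $\gamma\in\Hom(W,E^\perp)$.

The block $M|_{T\times W}$ identifies the fiber $(B_2)_b$ with
$T^*\otimes W^*\otimes V$, and $\sigma$ acts on it by $-1$. We have
\[
M(t+\alpha t,\,x+\gamma x)=M(t,x)+M(\alpha t,x)+M(t,\gamma x).
\]
The last two terms depend only on $b$, on $\alpha$, and on $\gamma$
modulo $Z$. So $N$ acts by translations through a subspace of dimension
at most $m(z+w)$. The quotient by this subspace has dimension at least
\[
m((r-1)w-z)\geq m(r-1)(p-a)\geq ma .
\]

Let $\mathcal N$ be the vector bundle on $B_1$ with fiber $\Hom(E,T)$,
where $(g,h)$ acts through $h$ on both $E$ and $T$. The groups $C_U$ and
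$N$ act trivially on $\mathcal N_b$, and $\sigma$ acts by $-1$. By the
last inequality there is a surjective $H_b$-equivariant affine map
$(B_2)_b\to\mathcal N_b$. Apply Lemma \ref{lemnn} (i) to the vector
bundle of affine maps from the fibers of $B_2$ to those of $\mathcal N$.
After shrinking $B_1$, we obtain $H$-equivariant affine bundles
\[
L^\circ\longrightarrow B_2\longrightarrow\mathcal N .
\]
A general point of $\mathcal N_b$ has stabilizer $C_UN$, which acts on
$(B_2)_b$ by translations. The stabilizer of a general point of $(B_2)_b$
lies in $C_UN$. It acts by translations on the fiber of
$L^\circ\to B_2$, since this fiber is a torsor under
$R(U/(E+E^\perp))$, on which $C_UN$ acts trivially. By Lemma
\ref{lemnn} (ii), $\bC(L)^H$ is rational over $\bC(\mathcal N)^H$.

It remains to compute $\bC(\mathcal N)^H$. Let $T_0=\bC^m$. A point of
$\mathcal N$ together with an isomorphism $T\simeq T_0$ gives a point of
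\[
Y=L_0\times\Hom(E,T_0)\times R(T_0),
\]
and every general point of $Y$ arises in this way. The fibers of this map
are the orbits of $H_1=\{(1,h):h|_E=1\}$. Indeed, fix $M_0$ and a
complement $P'$ of $\mu(E)$ in $P$. If $W$ is chosen to be a lift of
$P'$, then $U$ is identified with $E\oplus T_0\oplus P'$, and $\mu$
becomes the map $(e,t,x)\mapsto\mu(e)+x$, which depends only on $M_0$.
Since $H/H_1=G\times\bC^\times$, we conclude that
\[
\bC(\mathcal N)^H=\bC(Y)^{G_{T_0}\times\bC^\times},
\]
where $\bC^\times$ acts by scaling $E$. Birationally, $Y/\bC^\times$ is a
vector bundle with fiber $L_0$ over $\bP\Hom(E,T_0)\times R(T_0)$. A
general point of the base has stabilizer $C_{T_0}$. This group acts
trivially on $Y/\bC^\times$: combine $(t^2,t)$ with the scalar for which
the total action on $E$ is $t$. By Lemma \ref{lemnn} (ii) again,
$\bC(\mathcal N)^H$ is rational over $F_m$.

\medskip
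Step 3: {\it Conclusion.}

Let $n\geq\max\{a^2,n_1\}$ be odd. By Steps 1 and 2, $K^\e_{r,n}$ is
rational over some $F_m$ with $m\geq 3r^2$. If $m\geq n_1$, Step 2 with
$P=\Hom(E,V)$ shows that $F_m$ is rational over some $F_{m'}$ with
$3r^2\leq m'<m$. Repeating this, we find that $K^\e_{r,n}$ is rational
over one of the fields $F_m$ with $3r^2\leq m<n_1$.\qed

\begin{proof}[Proof of Theorem \ref{thm}]
Let $n$ be odd and large. By Theorem \ref{thfin},
$K^\e_{r,n}\simeq F(t_1,\ldots,t_l)$ with $F$ in a fixed finite set. Here
$l\to\infty$ as $n\to\infty$, because $K^\e_{r,n}$ has transcendence
degree $\frac12rn(n+\e)-n^2-r^2+1$. By Lemma \ref{lemstable}, $F$ is
stably isomorphic to $Z_d$. Only finitely many pairs $(F,d)$ occur. So
there is $l_0$ such that, for each of them and each $l\geq l_0$, the
field $F(t_1,\ldots,t_l)$ is rational over $Z_d$, and is rational if
$Z_d$ is stably rational. This proves (i) and one implication of (ii).
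The converse follows from (i), and the last assertion from Theorem
\ref{thZ}.
\end{proof}

\section{Construction of an invariant stable pencil of odd size}
\label{seA}

We prove Proposition \ref{propA} in five steps. We use the following
theorem.

\begin{theorem}[Le Bruyn and Procesi \cite{LP90}]\label{thLP}
The polynomial invariants of the complex representations of a quiver with
given dimension vector are generated by the traces along oriented cycles.
\end{theorem}

Fix a basis $v_1,\ldots,v_r$ of $V$, and write $M=\sum_i M_iv_i$ with
$M_i:U\to U^*$. An {\it equivariant linear matrix} is a function
\[
M\longmapsto\sum_i\pi(v_i)\otimes M_i\in\Hom(B\otimes U,B'\otimes U^*),
\]
where $B$ and $B'$ are finite-dimensional $G$-modules and
$\pi:V\to\Hom(B,B')$ is $G$-linear. An example is the Koszul matrix
\[
\Theta_M=\sum_i(v_i\wedge\cdot)\otimes M_i:\
\Lambda^sV\otimes U\longrightarrow\Lambda^{s+1}V\otimes U^*,
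\]
which consists of $b\times b$ blocks, $b=\binom rs$. When it is
invertible, we denote the blocks of its inverse by
$\theta_{jk}:U^*\to U$.

\medskip
Step 1: {\it There are a space $U$ of even dimension $m$ and a form
$M^0\in R(U)$ such that\\
{\rm (a)} $\Theta_{M^0}$ is invertible;\\
{\rm (b)} $f=\det(\sum_i v_iM^0_i)\in S^mV$ is a stable point for $G$,
and $[f]$ has trivial stabilizer in $PGL(V)$;\\
{\rm (c)} there are no non-zero subspaces $U_1,U_2\subset U$ with
$\dim U_1+\dim U_2=m$ and $M^0(U_1,U_2)=0$.}

All three conditions are open. We show that each can be met when $m$ is
a large multiple of $2b$.

For (a), pair the two summands of $\Lambda^sV^*\oplus\Lambda^{s+1}V$ by
$M_i(x,y)=\langle v_i^*\wedge x,y\rangle$, and let both summands be
isotropic. Then $\Theta_M$ is the direct sum of two maps. One is
multiplication by $\sum_i v_i\otimes v_i^*$,
\[
\Lambda^sV\otimes\Lambda^sV^*\longrightarrow
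\Lambda^{s+1}V\otimes\Lambda^{s+1}V^*,
\]
which is bijective by the Lefschetz isomorphism for the exterior algebra
of the symplectic space $V\oplus V^*$. The other is its transpose up to
sign, under $\Lambda^{s+1}V=(\Lambda^sV)^*$. Now take orthogonal sums.

For (b), an orthogonal sum of forms on planes gives
$f=p_1^2\cdots p_{m/2}^2$ with arbitrary $p_j\in V$. A sufficiently large
general set of points of $\bP(V)$ is stable and has no projective
automorphism other than the identity.

For (c), let $j=\dim U_1\leq m/2$ and $i=\dim(U_1\cap U_2)$, and put
$e=j(m-j)-i(i+1)/2$. Such pairs $(U_1,U_2)$ form a family of dimension
$2j(m-j)-i^2=2e+i$. Each imposes at least $re$ linear conditions on $M$.
For $m\geq6$ we have $e\geq j\geq i$, and so $re>2e+i$.

\medskip
Let $\mathcal O=\bC[PGL(V)]$. We evaluate expressions in the $M_i$ and
$\theta_{jk}$ at $M=gM^0$, and regard the results as functions of
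$g\in G$. Let $\mathcal B\subset\mathcal O\otimes\End(U)$ be the unital
$\bC$-algebra generated by the functions $\theta_{jk}M_i$.

\medskip
Step 2: {\it We have $\mathcal B=\mathcal O\otimes\End(U)$.}

First, the traces of elements of $\mathcal B$ generate $\mathcal O$.
Indeed, regard the $M_i$ and $\theta_{jk}$ as the arrows of a quiver with
two vertices. The coefficients of
$\det(\sum_i v_iM_i)^b\det(\theta_{jk})$ are invariants of this quiver,
so they are polynomials in traces by Theorem \ref{thLP}. Since
$\det\Theta_{gM^0}$ does not depend on $g$, they are, up to a non-zero
constant, the coefficients of $g\cdot f^b$. By (b), the map
$g\mapsto g\cdot f^b$ is a closed embedding of $PGL(V)$. So these
coefficients generate $\mathcal O$.

Secondly, evaluation at any $g$ maps $\mathcal B$ onto $\End(U)$. Let
$U_1\subset U$ be stable under the image, and put $U'=\sum_iM_iU_1$. Then
$\Theta_M^{-1}$ maps $\Lambda^{s+1}V\otimes U'$ injectively into
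$\Lambda^sV\otimes U_1$, so $\dim U'\leq\dim U_1$. The annihilator of
$U'$ is orthogonal to $U_1$, and (c) gives $U_1=0$ or $U_1=U$. The claim
follows from Burnside's theorem.

Now consider the Capelli polynomial
\[
c(y;z)=\sum_{\tau\in S_{m^2}}\operatorname{sgn}(\tau)\,
z_0y_{\tau(1)}z_1\cdots y_{\tau(m^2)}z_{m^2}.
\]
It does not vanish identically on $\End(U)$
(\cite[Section 1.4]{Row80}). Hence its values there span a non-zero
two-sided ideal, which is $\End(U)$. It is alternating in
$m^2=\dim\End(U)$ variables, and left multiplication by $x$ has trace
$m\operatorname{tr}(x)$. Therefore
\[
m\operatorname{tr}(x)\,c(y;z)
=\sum_j c(y_1,\ldots,xy_j,\ldots,y_{m^2};z).
\]
Let $\mathcal I\subset\mathcal B$ be the span of the values of $c$ on
$\mathcal B$. By this identity and the first claim, $\mathcal I$ is an
$\mathcal O$-submodule of $\mathcal O\otimes\End(U)$. By the second claim
it maps onto every fiber. Nakayama's lemma gives
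$\mathcal I=\mathcal O\otimes\End(U)$, as required.

\medskip
Let $Q$ be the vector space having as a basis the formal words
\[
M_{i_0}\theta_{j_1k_1}M_{i_1}\cdots\theta_{j_lk_l}M_{i_l}\qquad(l\geq0).
\]
It is the $G$-module
$\bigoplus_l V^*\otimes
((\Lambda^sV)^*\otimes\Lambda^{s+1}V\otimes V^*)^{\otimes l}$,
and $(gq)(gM)=q(M)$ for $q\in Q$. Put $A_1=V^{\otimes s}$, which has odd
dimension, and $D=\Hom(A_1,A_1^*)$.

\medskip
Step 3: {\it There is $\Psi\in(D\otimes Q)^G$ such that $\Psi(M^0)$ is a
non-degenerate alternating form on $A_1\otimes U$.}

Let $\mathcal O_1$ be the invertible $\mathcal O$-module of regular
functions $\varphi$ on $G$ with $\varphi(\zeta g)=\zeta\varphi(g)$ for
all scalars $\zeta\in G$. Evaluation at $gM^0$ is a $G$-linear map
\[
Q\longrightarrow\mathcal O_1\otimes\Hom(U,U^*),
\]
where $G$ acts on $\mathcal O_1$ by left translation. Its image
$\sum_iM_i\mathcal B$ is an $\mathcal O$-submodule by Step 2. It maps
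onto every fiber, because $\sum_iM_iU=U^*$. So the map is surjective.

Tensor with $D$ and take invariants. The map remains surjective, since
$G$ is reductive. A scalar $\zeta\in G$ acts on $D$ by
$\zeta^{-2s}=\zeta$. So for each $x\in D$ the function $g\mapsto gx$ lies
in $(D\otimes\mathcal O_1)^G$. Evaluating at $g=1$, we see that
$\Psi\mapsto\Psi(M^0)$ maps $(D\otimes Q)^G$ onto the space
$D\otimes\Hom(U,U^*)$ of all bilinear forms on $A_1\otimes U$. As
$\dim(A_1\otimes U)$ is even, the claim follows.

\medskip
Step 4: {\it There is a $G$-invariant semistable pencil on a $G$-module
of odd dimension.}

View $\Psi$ as a $G$-linear map $A_1\to A_1^*\otimes Q$, and evaluate the
letters of the words one at a time from the right. This writes the part
of $\Psi$ of degree $l$ in the $\theta_{jk}$ as a product
\[
\Gamma_0\Delta_1^{-1}\Gamma_1\cdots\Delta_l^{-1}\Gamma_l .
\]
Here the $\Gamma_j$ are equivariant linear matrices, and each $\Delta_j$
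is the tensor product of $\Theta$ with the identity of a $G$-module. For
$l\geq1$, the product $\Delta_1^{-1}\Gamma_1\cdots\Delta_l^{-1}$ is the
upper right block of the inverse of the block bidiagonal matrix with
diagonal $\Delta_1,\ldots,\Delta_l$ and superdiagonal
$-\Gamma_1,\ldots,-\Gamma_{l-1}$. Taking direct sums over $l$, we obtain
equivariant linear matrices with
\[
\Psi=\Gamma-\Gamma'\Delta^{-1}\Gamma'',\qquad
\Delta:B\otimes U\to B'^*\otimes U^*,
\]
where $\Delta$ is invertible at $M^0$. In particular $\dim B=\dim B'$, so
$A_2=A_1\oplus B\oplus B'$ has odd dimension. Since $M_i^t=\e M_i$, the
alternating matrix
\[
\begin{pmatrix}
\Gamma-\Gamma^t&\Gamma'&-\Gamma''^{\,t}\\
-\Gamma'^{\,t}&0&-\Delta^t\\
\Gamma''&\Delta&0
\end{pmatrix}
\]
is the form $\Omega_M$ of a $G$-invariant pencil on $A_2$. At $M^0$ its
lower right $2\times2$ block is invertible, and the Schur complement of
this block is $\Psi(M^0)-\Psi(M^0)^t=2\Psi(M^0)$. Hence $\Omega_{M^0}$ is
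non-degenerate. For $A'\subset A_2$, the spaces $A'\otimes U$ and
$A'^\perp\otimes U$ are orthogonal for $\Omega_{M^0}$. So the pencil is
semistable.

\medskip
Step 5: {\it Passage to a stable pencil.}

A pencil on $A$ defines a representation $V\otimes A\to A^*$ of the
Kronecker quiver with $r$ arrows. The semistable representations with
equal dimensions at the two vertices form an abelian category of finite
length, whose simple objects are the stable ones (King \cite{Kin94}). For
a semistable pencil, the subobjects correspond to the subspaces $A'$ with
$\dim A'+\dim A'^\perp=\dim A$. If $A'$ is such a subspace, then so are
$A'^\perp$ and $J=A'\cap A'^\perp$.

Suppose that a semistable pencil of odd size is not stable, and take such
an $A'$ with $0\neq A'\neq A$. If $J\neq0$, the subquotient $J^\perp/J$
carries a semistable pencil of smaller odd size. If $J=0$, then $A$ is
the orthogonal sum of $A'$ and $A'^\perp$, and one of them has odd
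dimension. Starting from $A_2$, we thus reach a stable pencil $\beta$ on
a space $A$ of odd dimension which is a composition factor of $A_2$.

Twisting by elements of $G$ permutes the finitely many isomorphism
classes of composition factors of $A_2$. It fixes each of them, because
$G$ has no proper subgroup of finite index. So for every $g\in G$ there
are $h,h'\in GL(A)$ with
\[
\beta_{gv}(hx,h'y)=\beta_v(x,y)\qquad(v\in V,\ x,y\in A).
\]
By Schur's lemma, $(h,h')$ is unique up to replacing it by
$(ch,c^{-1}h')$. By the symmetry of $\beta$, the pair $(h',h)$ has the
same property. Hence $h'$ is a multiple of $h$, and we may rescale so
that $h'=h$. Thus the stabilizer of $\beta$ in $G\times GL(A)$ maps onto
$G$ with kernel $\{\pm1\}$. Since $G$ is simply connected, its identity
component maps isomorphically onto $G$. This makes $A$ a $G$-module for
which $\beta$ is invariant. If $g$ is a scalar, then so is $h$, again by
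Schur's lemma. This completes the proof of Proposition \ref{propA}.\qed

\end{document}
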